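\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{A Sharp Quantum KKL Theorem for Coalitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kahn--Kalai--Linial theorem states that $O(n/\log n)$ of $n$ players can force any event of constant probability with probability close to one. We determine its counterpart on the quantum Boolean cube. Every projection of normalized trace $\mu$ can be forced by $O(n/\log n)$ qubits with probability $2\sqrt\mu-\mu-\eps$. Conversely, some such projections cannot be forced with probability above $2\sqrt\mu-\mu+\eps$, even by a small constant fraction of all qubits. Thus the classical coalition theorem fails for quantum Boolean functions, although the influence inequality behind it holds. We also find the optimal cheating probability for one-round quantum collective coin flipping with full information, which is $(2+\sqrt3)/4$.
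\end{abstract}

\section{Introduction}

The theory of influences began with a question of Ben-Or and Linial~\cite{BL}. Each of $n$ players announces a random bit, and a Boolean function $f$ turns these bits into a common decision. A coalition of dishonest players chooses its bits after seeing all the others. How large must the coalition be to dictate the decision?

Kahn, Kalai and Linial~\cite{KKL} answered with two statements. Their \emph{influence inequality} gives a variable of influence at least $c\Var(f)\ln n/n$. Iterating it, they obtained the \emph{coalition theorem}: an outcome of probability at least $\mu$ can be forced with probability $1-\eps$ by some $C(\mu,\eps)\,n/\ln n$ players. An example of Ajtai and Linial~\cite{AL} shows that order $n/\ln^2n$ players may be necessary.

Montanaro and Osborne~\cite{MO} asked for a quantum KKL theorem, with Hermitian unitaries on $n$ qubits in place of Boolean functions. Work on their question has concentrated on the first statement. Rouz\'e, Wirth and Zhang~\cite{RWZ} and Blecher, Gao and Xu~\cite{BGX} proved versions for $L^p$-influences with $p<2$. Isoperimetric and high-order refinements were obtained by Jiao, Lin, Luo and Zhou~\cite{JLLZ1} and by Chang and Li~\cite{CL}, who use high-order influences to measure the effect of a group of qubits. The conjectured $L^2$ inequality was recently proved in~\cite{JLLZ2}.

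These inequalities do not say what a coalition can force. The classical iteration replaces $f$ by its maximum over one variable, and operators have no such pointwise maximum. We show that the conclusion itself changes, and we determine it exactly.

Let $\tau$ be the normalized trace on $M_2(\mathbb C)^{\otimes n}$, and let $\tau_J$ be the conditional expectation that traces out the qubits in $J$. The \emph{forcing probability} of a projection $E$ by the coalition $J$ is
\begin{equation}\label{eq:val}
\val_J(E):=\max\{\tau(\omega E):\ \omega\ge0,\ \tau_J\omega=\1\}.
\end{equation}
The coalition may thus prepare any state in which the other qubits are maximally mixed. For diagonal $E$ this is the classical forcing probability. We prove the following.
\begin{itemize}
\item A \emph{sharp coalition theorem} (Theorem~\ref{thm:main}): if $0<\mu<1$, $k\ln n/n\to\infty$ and $k/n\to0$, then
\[
\min_{\tau(E)\ge\mu}\ \max_{|J|\le k}\ \val_J(E)\longrightarrow 2\sqrt\mu-\mu .
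\]
The classical limit is $1$.
\item The \emph{optimal quantum collective coin} (Theorem~\ref{thm:coin}): in the same range of $k$,
\[
\min_{\tau(E)=1/2}\ \max_{|J|\le k}\ \max\{\val_J(E),\val_J(\1-E)\}\longrightarrow\frac{2+\sqrt3}{4}=0.933\ldots
\]
Moreover, for some balanced quantum Boolean function and an absolute $\delta>0$, no $\delta n$ qubits can force either outcome with probability $0.94$.
\end{itemize}
We also show by a short example that the high-order KKL inequality fails for $L^2$-influences (Proposition~\ref{prop:high}), a case left open in~\cite{BGX}.

The constant $2\sqrt\mu-\mu$ comes from two strategies. Suppose that $\tau_JE$ has essential supremum $a$. The coalition can place weight $\mu/a$ inside the range of $E$. On the remaining weight it can steer the low-degree part of $E$ to its top, and succeed with probability $a$. The total is $\mu/a+a-\mu\ge2\sqrt\mu-\mu$. For the converse, we construct projections for which steering leaves evidence on the honest qubits.

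The steering step adapts the online tampering of Austrin, Chung, Mahmoody, Pass and Seth~\cite{ACMPS}. We transfer it to qubits by the Lindeberg method of Mossel, O'Donnell and Oleszkiewicz~\cite{MOO}, which Qin and Yao~\cite{QY} applied to Pauli expansions. The construction uses the restricted isometry property of random subspaces~\cite{BDDW}. It is not explicit, and we make no claim about efficient implementation. As in the classical case, sizes between $n/\ln^2n$ and $n/\ln n$ remain undecided.

Section~\ref{sec:prelim} sets up the tools. Section~\ref{sec:main} proves the coalition theorem, and Section~\ref{sec:app} treats coin flipping and high-order influences. The appendix records standard facts.

\section{Quantum Boolean Analysis}\label{sec:prelim}

Throughout, $n$ is sufficiently large in terms of the fixed parameters, and $o(1)$ refers to $n\to\infty$. Constants in $O(\cdot)$ are absolute.

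\subsection{Pauli expansions and a commutative model}

Write $\|X\|_p=\tau(|X|^p)^{1/p}$, and let $X=\sum_{s\in\{0,1,2,3\}^n}\widehat X_s\sigma_s$ be the Pauli expansion. The degree of $\sigma_s$ is the size of its support, and $X^{\le d}$ is the part of $X$ of degree at most $d$. The operator $\tau_JX$ is the average of $uXu^*$ over the Pauli strings $u$ supported in $J$. Put
\[
d_jX=X-\tau_{\{j\}}X,\qquad \Inf_j[X]=\|d_jX\|_2^2,\qquad \Inf[X]=\sum_j\Inf_j[X].
\]
If $X$ has degree at most $d$, then $\Inf[X]\le d\|X\|_2^2$.

Let $\Omega_1=\{z\in\{\pm1\}^3:z_1z_2z_3=1\}$, and give the group $\Omega=\Omega_1^n$ the uniform measure. The functions $1,z_1,z_2,z_3$ are orthonormal and multiply like $\sigma_0,\dots,\sigma_3$ up to phases. Replacing $\sigma_a$ by $z_a$ at every site defines an $L^2$-isometry $X\mapsto X^\circ$ from Hermitian operators onto real functions on $\Omega$. We use the notation above on both sides. Conjugations by Pauli strings supported in $J$ correspond exactly to translations by $\Omega_1^J$.

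A Hermitian qubit operator of degree at most $d$ satisfies $\|X\|_4\le3^{d/2}\|X\|_2$~\cite{MO}. A copy of $\Omega_1$ can be realized by two diagonal qubits. Hence
\begin{equation}\label{eq:hyp}
\|X\|_3\le\|X\|_4\le3^d\|X\|_2
\end{equation}
holds when any subset of the sites is replaced by copies of $\Omega_1$.

\subsection{Forcing probabilities}

Definition~\eqref{eq:val} describes a game with full information. Each honest player submits one half of an EPR pair and makes the other half public. The coalition produces its own qubits by applying an arbitrary channel to the public halves. By Choi's theorem, the resulting states are exactly those in~\eqref{eq:val}. The same optimization defines conditional min-entropy~\cite{KRS}. We need only the following two bounds.

\begin{lemma}\label{lem:val}
Let $E$ be a projection and $J\subseteq[n]$.
\begin{enumerate}
\item[(i)] If $Y=\tau_JY$ and $Y\ge E$, then $\val_J(E)\le\tau(Y)$.
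\item[(ii)] If $\omega\ge0$, then $\val_J(E)^{1/2}\ge\tau(\omega E)^{1/2}-\tau\big((\tau_J\omega-\1)_+\big)^{1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), every admissible $\omega$ has $\tau(\omega E)\le\tau(\omega Y)=\tau(Y)$. For (ii), put $\nu=\tau_J\omega$ and $W=\max(\nu,1)^{-1/2}$. Then $W\omega W+(\1-\nu)_+$ is admissible, so
\[
\val_J(E)^{1/2}\ge\|EW\omega^{1/2}\|_2\ge\|E\omega^{1/2}\|_2-\|(\1-W)\omega^{1/2}\|_2 .
\]
The square of the last norm is $\tau((\sqrt\nu-\1)_+^2)\le\tau((\nu-\1)_+)$.
\end{proof}

\subsection{Diffuse observables}

Call a Hermitian operator, or a real function on $\Omega$, \emph{diffuse} if
\[
\deg X\le\tfrac1{100}\ln n,\qquad \|X\|_2\le n^{1/100},\qquad \max_j\Inf_j[X]\le n^{-1/3}.
\]
The next two lemmas show that diffuse observables behave classically.

\begin{lemma}\label{lem:comm}
If $X$ and $Y$ are diffuse, then $\|[X,Y]\|_2\le n^{-1/10}$.
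\end{lemma}
\begin{proof}
Let $d=\frac1{100}\ln n$ and $x_j=\sum_{s:s_j\ne0}|\widehat X_s|\sigma_s^\circ$, and define $y_j$ likewise from $Y$. Two anticommuting Pauli strings have distinct nonidentity factors at some site, and this site lies in the support of their product. The coefficient of $\sigma_r$ in $[X,Y]$ therefore has modulus at most $2\sum_{j:r_j\neq0}\widehat{(x_jy_j)}_r$. It vanishes unless $r$ has at most $2d$ nonzero entries. By Cauchy--Schwarz and~\eqref{eq:hyp},
\[
\|[X,Y]\|_2^2\le8d\sum_j\|x_jy_j\|_2^2\le8d\,81^d\sum_j\Inf_j[X]\Inf_j[Y]\le8d^2\,81^dn^{-1/3+1/50}\le n^{-1/5}.\qedhere
\]
\end{proof}

For $h(x)=\int e^{i\xi x}\widehat h(\xi)\,d\xi$, put $\|h\|_*=\int(1+|\xi|^3)|\widehat h(\xi)|\,d\xi$.

\begin{lemma}[Invariance]\label{lem:inv}
Let $\alpha$ range over a finite probability space. Let the $X_\alpha$ be diffuse, and let the $h_\alpha$ be real functions with $\|h_\alpha\|_*\le N:=n^{1/100}$. Then every $1$-Lipschitz $\Phi$ satisfies
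\[
\big|\tau\,\Phi\big(\E_\alpha h_\alpha(X_\alpha)\big)-\E_\Omega\,\Phi\big(\E_\alpha h_\alpha(X^\circ_\alpha)\big)\big|=O(n^{-1/100}).
\]
\end{lemma}
\begin{proof}
First take $\Phi(x)=e^{i\xi x}$, and replace the qubits by copies of $\Omega_1$ one at a time. In the algebra just before or just after site $j$ is replaced, set
\[
Z(t)=\E_\alpha h_\alpha(\tau_{\{j\}}X_\alpha+t\,d_jX_\alpha),\qquad \beta_j^3=27^d\,\E_\alpha\Inf_j[X_\alpha]^{3/2},
\]
where $d=\frac1{100}\ln n$. By Duhamel's formula, the derivatives of $\tau(e^{i\xi Z(t)})$ at $t=0$ of order at most two are integrals of traces of products. In each product, at most two factors involve site $j$. These derivatives agree in the two algebras, since $(\sigma_1,\sigma_2,\sigma_3)$ and $(z_1,z_2,z_3)$ have the same first and second moments.

Duhamel's formula, H\"older's inequality and~\eqref{eq:hyp} give $\|Z^{(k)}(t)\|_{3/k}\le N\beta_j^k$ for $k=1,2,3$. Hence the third derivative of $\tau(e^{i\xi Z(t)})$ is $O((1+|\xi|N)^3\beta_j^3)$. Since
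\[
\sum_j\beta_j^3\le27^d\,d\,n^{-1/6+1/50}\le n^{-1/10},
\]
the total error is $O((1+|\xi|N)^3n^{-1/10})$.

Both spectral distributions are supported in $[-N,N]$. By Jackson's theorem, a $1$-Lipschitz function vanishing at $0$ is within $O(1/N)$ on this interval of a trigonometric polynomial with $O(N^2)$ terms, whose frequencies and coefficients are $O(N)$. The error for general $\Phi$ is therefore $O(1/N+N^9n^{-1/10})$.
\end{proof}

\section{Main Results}\label{sec:main}

\begin{theorem}\label{thm:main}
For $0<\mu<1$ and $\eps>0$ there are $C,\delta>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item[(a)] Every projection $E\in M_2(\mathbb C)^{\otimes n}$ with $\tau(E)\ge\mu$ admits a set $J$ with
\[
|J|\le Cn/\ln n\qquad\text{and}\qquad\val_J(E)\ge2\sqrt\mu-\mu-\eps .
\]
\item[(b)] Some projection $E\in M_2(\mathbb C)^{\otimes n}$ with $\tau(E)\ge\mu$ satisfies
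\[
\val_J(E)\le2\sqrt\mu-\mu+\eps\qquad\text{whenever }|J|\le\delta n .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) needs $E$ to be a projection, since the effect $\mu\1$ has forcing probability $\mu$. In part (b), passing to a subprojection gives rank exactly $\lceil\mu2^n\rceil$.
\end{remark}

\subsection{Strategies for small coalitions}

Part (a) follows from a more flexible estimate, in which a function $w$ divides the weight between the two strategies.

\begin{proposition}\label{prop:strategy}
For $0<\eps\le1/16$ there is $C$ with the following property. Let $E$ be a projection with $\eps\le\tau(E)\le1-\eps$. There is a set $J$ with $|J|\le Cn/\ln n$ such that $S=\tau_JE$ satisfies
\begin{equation}\label{eq:strategy}
\val_J(E)\ge\frac{\tau\big(\sqrt{S\,w(S)}\big)^2}{\tau(E)}+a\,\tau\big(\1-w(S)\big)-O(\sqrt\eps)
\end{equation}
for every $\eps^{-1}$-Lipschitz $w:[0,1]\to[0,1]$ and every $a\in[0,1]$ with $\tau(\1_{[a,1]}(S))\ge\eps$. The same $J$ has this property for $\1-E$.
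\end{proposition}

We first steer in the commutative model. A successful state is very atypical once the coalition is known. The point of the next lemma is that its average over a random coalition has essentially bounded density, so that small $L^2$ errors remain harmless.

Fix a smooth cutoff $0\le\vartheta\le1$ that equals $1$ for $|t|\le\frac1{300}\ln n$, vanishes for $|t|\ge\frac1{300}\ln n+1$, and has derivatives bounded independently of $n$. Put $h(t)=\vartheta(t)^2e^t$. Then $\|h\|_\infty$, $\|h\|_*$ and $\Lip(\sqrt h)$ are all $O(n^{1/300})$.

\begin{lemma}[Steering]\label{lem:steer}
For $0<\eps<1$ there is $\Lambda\ge1$ with the following property. Let $f:\Omega\to[0,1]$ satisfy
\[
\E f\ge\eps,\qquad\Inf[f]\le\Lambda^{-1}\ln n,\qquad\max_j\Inf_j[f]\le n^{-2/5}.
\]
Let $K$ contain each site independently with probability $s=\Lambda/\ln n$. There are diffuse functions $L_K$, depending only on sites on which $f$ depends, such that $q_K=h(L_K)$ satisfies
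\[
\E_K\|\tau_Kq_K-1\|_1\le3\eps,\qquad\E_\Omega\big(\E_Kq_K-\Lambda f\big)_+\le3\eps .
\]
\end{lemma}
\begin{proof}
Choose $\lambda\ge1$ with $e^{-\lambda\eps/4}\le\eps/2$. The constant $\Lambda$ will be large in terms of $\lambda$ and $\eps$. Let $D=\frac1{400}\ln n$ and $p=f^{\le D}$, so that $\|f-p\|_2^2\le400/\Lambda$. Let $\Delta_j$ be the martingale differences of $p$ when the sites are revealed in order. Define
\[
L_K=\sum_{j\in K}\Big(\frac{\lambda\Delta_j}{s}-\frac{\lambda^2\Delta_j^2}{2s^2}\Big).
\]
The $\Delta_j$ have disjoint Fourier supports. Hence $\sum_j\|\Delta_j\|_2^2\le1$ and $\sum_j\|d_i\Delta_j\|_2^2\le n^{-2/5}$. By~\eqref{eq:hyp},
\[
\sum_j\|\Delta_j^2\|_2\le9^D,\qquad\sum_j\|d_i(\Delta_j^2)\|_2\le2\sum_j\|d_i\Delta_j\|_4\|\Delta_j\|_4\le2\cdot9^Dn^{-1/5}.
\]
Since $9^D\le n^{0.006}$, every $L_K$ is diffuse.

We compare $q_K$ with an exact density. Let $m_j$ be the maximum of $|\Delta_j|$ over the value at site $j$; it depends only on earlier sites. Put
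\[
\Delta_j'=\Delta_j\1_{\{\lambda m_j/s\le1/2\}},\qquad M_j=\sum_{i\le j}\Delta_i',\qquad Z_K=\prod_{j\in K}(1+\lambda\Delta_j'/s).
\]
Integrating out the sites of $K$ in decreasing order gives $\tau_KZ_K=1$. With $\Sigma=\sum_j\Delta_j^2$, independence of the events $\{j\in K\}$ gives
\begin{equation}\label{eq:Z}
\E_KZ_K=\prod_j(1+\lambda\Delta'_j)\le e^{\lambda M_n},\qquad\E_KZ_K^2\le e^{2\lambda M_n+\lambda^2\Sigma/s}.
\end{equation}
Also $\E\sum_jm_j^3\le4\cdot27^Dn^{-1/5}$, because $\|\Delta_j\|_2^2\le\Inf_j[f]$. So the event $\mathcal T=\{\sum_j(\lambda m_j/s)^3\le n^{-1/20}\}$ has probability at least $1-n^{-1/20}$. On $\mathcal T$ we have $\Delta'_j=\Delta_j$ for all $j$, and $|L_K-\ln Z_K|\le n^{-1/20}$ for all $K$. In particular, $\E_K\E_\Omega q_K\le1+o(1)$.

Let $\mathbf P$ be the law of $(K,x)$ with density $Z_K(x)$, and let $\Pr$ be the uniform law on $\Omega$. Let $\mathcal U$ be the event that some $M_j$ exceeds $2$. On $\mathcal U\cap\mathcal T$ the martingale of $p-f$ exceeds $1$ at some time, so $\Pr(\mathcal U)\le400/\Lambda+o(1)$ by Kolmogorov's inequality. Stopped when $M_j$ first exceeds $2$, the density process $\prod_{i\le j}(1+\lambda\Delta'_i)$ stays below $e^{2\lambda+1}$. Therefore every $\mathcal B\subseteq\Omega$ satisfies
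\begin{equation}\label{eq:change}
\mathbf P(\mathcal B\cup\mathcal U)\le e^{2\lambda+1}\big(\Pr(\mathcal B)+400/\Lambda+o(1)\big).
\end{equation}

Let $\mathcal G$ be the part of $\mathcal T\setminus\mathcal U$ on which
\[
|p-f|\le\eps/4,\qquad\Sigma\le\sqrt\Lambda,\qquad M_n\ge-\eps/4,\qquad Z_K\le n^{1/400}.
\]
For large $\Lambda$, Markov's inequality and~\eqref{eq:change} show that $\mathcal T\setminus\mathcal U$ and the first two conditions hold with $\mathbf P$-probability at least $1-\eps/4$. By~\eqref{eq:Z}, the third condition fails with probability at most $e^{-\lambda\eps/4}$. The fourth alone fails with probability at most $e^{4\lambda}n^{\lambda^2/\sqrt\Lambda-1/400}=o(1)$. Thus $\mathbf P(\mathcal G)\ge1-\eps$.

On $\mathcal G$ we have $q_K\ge(1-o(1))Z_K-o(1)$. Together with the bound on the mean of $q_K$, this gives
\[
\E_K\|q_K-Z_K\1_{\mathcal G}\|_1\le\eps+o(1).
\]
The first assertion now follows from $\tau_KZ_K=1$. On $\mathcal G$ we also have $f\ge\E f+M_n-\eps/4\ge\eps/2$ and $M_n\le2$. Hence $\E_K[Z_K\1_{\mathcal G}]\le2e^{2\lambda}f/\eps\le\Lambda f$, which proves the second assertion.
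\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strategy}]
Take $\Lambda$ from Lemma~\ref{lem:steer} with parameter $\eps^2/2$. Set $\zeta=\eps^3/(8\Lambda)$ and $d=\lfloor\eps^2\ln n/(100\Lambda)\rfloor$.

\emph{Step 1: smoothing.} The set $H=\{j:\Inf_j[E^{\le d}]>n^{-1/2}\}$ has at most $d\sqrt n$ elements. A random set $K_0$ of density $s_0=d^{-1}\ln(4/\zeta^2)$ satisfies
\[
\E\|\tau_{K_0}(E-E^{\le d})\|_2^2\le(1-s_0)^d\le\zeta^2/4 .
\]
Fix $K_0$ such that $|K_0|\le2s_0n$ and this norm is at most $\zeta$. Put
\[
J_0=H\cup K_0,\qquad S_0=\tau_{J_0}E,\qquad G=\tau_{J_0}E^{\le d}.
\]
Then $\|S_0-G\|_2\le\zeta$, and $G$ is diffuse with all influences at most $n^{-1/2}$.

\emph{Step 2: steering.} Define $b\in[0,1]$ by $\tau((S_0-b)_+)=\eps^2$, and put $R=(b-\eps-S_0)_+$. Let $0\le\psi\le1$ be smooth, equal to $1$ on $[b,1]$ and supported in $[b-\eps,2]$. We may assume that $\Lip(\psi)\le2/\eps$ and that $\|\psi\|_*$ is bounded in terms of $\eps$. By Lemma~\ref{lem:facts},
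\[
\|\psi(G)-\psi(S_0)\|_2\le\eps^2/(4\Lambda).
\]
Hence $\tau(\psi(G))\ge3\eps^2/4$. Since $\psi(S_0)R=0$, we also get $\Lambda\tau(\psi(G)R)\le\eps$.

By Lemma~\ref{lem:inv}, the function $f=\psi(G^\circ)$ has mean at least $\eps^2/2$. Moreover $\Inf_j[f]\le4\eps^{-2}\Inf_j[G]$, so Lemma~\ref{lem:steer} applies. Let $X_K$ be the observable with $X_K^\circ=L_K$, and put $Q_K=h(X_K)\ge0$. These operators act trivially on $J_0$.

We apply Lemma~\ref{lem:inv} twice. The first family consists of the conjugates of $X_K$ by Pauli strings supported in $K$. The second is the equal mixture of the terms $2h(X_K)$ and the term $-2\Lambda\psi(G)$. This yields
\[
\E_K\|\tau_KQ_K-\1\|_1\le\eps,\qquad\tau\big((\E_KQ_K-\Lambda\psi(G))_+\big)\le\eps .
\]
As $0\le R\le\1$, the second bound implies $\E_K\tau(Q_KR)\le2\eps$. By Markov's inequality, we can fix $K$ with
\begin{equation}\label{eq:K}
|K|\le6\Lambda n/\ln n,\qquad\|\tau_KQ_K-\1\|_1\le6\eps,\qquad\tau(Q_KR)\le12\eps,
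\end{equation}
in such a way that the last two bounds also hold for the objects built from $\1-E$. Set $J=J_0\cup K$, so that $S=\tau_KS_0$. For $a$ as in the statement, Lemma~\ref{lem:facts} gives
\[
\tau((S_0-a+\eps)_+)\ge\tau((S-a+\eps)_+)\ge\eps^2 .
\]
Thus $b\ge a-\eps$.

\emph{Step 3: combining the strategies.} Let $\theta(x)=\sqrt{w(x)/x}$, with $\theta(0)=0$, and put $\omega_1=\theta(S)E\theta(S)$. Then $\tau_J\omega_1\le w(S)$. Cauchy--Schwarz against $E$ gives
\[
\tau(\omega_1E)=\|E\theta(S)E\|_2^2\ge\frac{\tau(\theta(S)E)^2}{\tau(E)}=\frac{\tau(\sqrt{Sw(S)})^2}{\tau(E)} .
\]

Let $\varphi=\max(1-w,\eps)^{1/2}$, extended by constants outside $[0,1]$. Put $V=\varphi(\tau_KG)$ and $\omega_2=VQ_KV$. The function $\varphi^2$ is $\eps^{-1}$-Lipschitz and $\|\tau_KG-S\|_2\le\zeta$. So~\eqref{eq:K} gives
\begin{equation}\label{eq:marg}
\|\tau_J\omega_2-(\1-w(S))\|_1=O(\eps).
\end{equation}
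Lemmas~\ref{lem:comm} and~\ref{lem:facts} give $\|[V,Q_K^{1/2}]\|_2\le\Lip(\varphi)\Lip(\sqrt h)\,n^{-1/10}=o(1)$. Consequently,
\[
\tau(\omega_2R)^{1/2}=\|R^{1/2}VQ_K^{1/2}\|_2\le\|R^{1/2}Q_K^{1/2}V\|_2+o(1)\le\tau(Q_KR)^{1/2}+o(1).
\]
Since $S_0\ge b-\eps-R$, we obtain
\[
\tau(\omega_2E)=\tau(\omega_2S_0)\ge(b-\eps)\tau(\omega_2)-O(\eps)\ge a\,\tau(\1-w(S))-O(\eps).
\]
Finally, $\omega=\omega_1+\omega_2$ has $\tau((\tau_J\omega-\1)_+)=O(\eps)$ by~\eqref{eq:marg}. Lemma~\ref{lem:val}(ii) now gives~\eqref{eq:strategy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
It suffices to obtain an error $O(\sqrt\eps)$ for all $\eps\le\mu/16$. Write $m=\tau(E)$. If $m>1-\eps$, take $J=\emptyset$. Otherwise take $J$ from Proposition~\ref{prop:strategy}, and let $a$ be the largest number with $\tau(\1_{[a,1]}(S))\ge\eps$. Then
\[
m-\eps\le\tau(\min(S,a))\le m,
\]
so $a\ge\eps$. Choose $w(x)=\min(x/a,1)$, for which $\sqrt{xw(x)}\ge\min(x,a)/\sqrt a$. By~\eqref{eq:strategy},
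\[
\val_J(E)\ge\frac{m-2\eps}{a}+a-m-O(\sqrt\eps)\ge2\sqrt m-m-O(\sqrt\eps).
\]
The function $2\sqrt m-m$ is increasing on $[0,1]$, which finishes the proof.
\end{proof}

\subsection{Projections that resist linear coalitions}

We identify basis states with points of $\{\pm1\}^n$ and write $\1_B$ for the coordinate projection of a set $B$. A set is \emph{independent of $J$} if membership does not depend on the coordinates in $J$.

Our projection is built from a threshold of a sum of bits. To move this sum, a coalition must give its own bits an unusually large total. The first lemma encodes a string so that such a total remains visible after erasures, although every word is a valid encoding.

\begin{lemma}[Encoding]\label{lem:code}
There is an absolute constant $C_0$ such that, for every large power of two $\ell$, some map $\phi:\{\pm1\}^{4\ell}\to\{\pm1\}^\ell$ with fibers of equal size has the following property. Let $I\subseteq[\ell]$, let $K\subseteq[4\ell]$ with $|K|\le\ell/2$, and let $t>0$. Put $p=C_0(|I|/t^2+\ell^{-1/2})$. Then there is a set $F\subseteq\{\pm1\}^{4\ell}$, independent of $K$ and of density at most $p$, such that
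\[
\Big|\sum_{j\in I}x_j\Big|>2t\quad\Longrightarrow\quad|\phi^{-1}(x)\setminus F|\le p\,|\phi^{-1}(x)| .
\]
\end{lemma}
\begin{proof}
We first construct a random encoding. Identify $[\ell]$ with a vector space over $\mathbb F_2$, with characters $\chi_k$, and write $\widehat x(k)=\sum_j\chi_k(j)x_j$. Let $g,g'$ be independent standard Gaussian vectors in $\mathbb R^\ell$. Then $\xi=\widehat g/\sqrt\ell$ and $\xi'=\widehat{g'}/\sqrt\ell$ are also independent and standard. Given $g,g'$, draw independent signs $x_j,u_i,v_i$ with respective means
\[
\tfrac12\sin g_j\sin g'_j,\qquad\bar u_i=\sin\xi_i,\qquad\bar v_i=\sin\xi'_i .
\]
Both $x$ and $(u,v)$ are uniformly distributed. Given $x$, the pairs $(g_j,g'_j)$ are independent, with densities $1+\frac12x_j\sin g_j\sin g_j'$ relative to Gaussian measure. In particular, each of $g$ and $g'$ is still standard Gaussian.

Put $\beta=\sinh^2(\ell^{-1/2})/(2e)$. We use the identity $\E[\sin(g_1)e^{\mathrm i\alpha g_1}]=\mathrm ie^{-(1+\alpha^2)/2}\sinh\alpha$, and write a product of sines as a difference of cosines. This gives
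\begin{equation}\label{eq:mean}
\E[u_iv_{i+k}\mid x]=\frac1{2e}\Big(\prod_j(1+\beta\chi_k(j)x_j)-\prod_j(1-\beta\chi_k(j)x_j)\Big)=\kappa\sinh(\lambda\widehat x(k)).
\end{equation}
Here $\lambda=\operatorname{artanh}\beta\sim1/(2e\ell)$ and $\kappa=e^{-1}(1-\beta^2)^{\ell/2}\sim1/e$.

Next, every real matrix $M$ satisfies
\begin{equation}\label{eq:var}
\Var(u^{\mathsf T}Mv\mid x)\le9\|M\|_{\mathrm F}^2,
\end{equation}
where $\|\cdot\|_{\mathrm F}$ is the Frobenius norm. To see this, put $W=|M\bar v|^2+|M^{\mathsf T}\bar u|^2$. Given $x$, each of $\bar u$ and $\bar v$ has independent centered entries, so $\E[W\mid x]\le2\|M\|_{\mathrm F}^2$. The variance of $u^{\mathsf T}Mv$ given $(g,g',x)$ is at most $W+\|M\|_{\mathrm F}^2$. Its conditional mean $\bar u^{\mathsf T}M\bar v$ has squared gradient at most $W$ in $(g,g')$. The pair densities lie in $[1/2,3/2]$, so comparison with the Gaussian Poincar\'e inequality and tensorization give Poincar\'e constant at most $3$. Adding the two contributions proves~\eqref{eq:var}.

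The pair $(u,v)$ will occupy the first $2\ell$ of the $4\ell$ coordinates. Let $N_k$ be the set of $i$ for which neither $u_i$ nor $v_{i+k}$ has its coordinate in $K$. Then $|N_k|\ge\ell/2$. Define
\[
T_k=\frac1{\kappa\lambda|N_k|}\sum_{i\in N_k}u_iv_{i+k},\qquad Z=\frac1\ell\sum_k\widehat{\1_I}(k)T_k,
\]
\[
F=\{|Z|>t\}\cup\{\max_k|T_k|>\tfrac12\ell^{3/4}\}.
\]
The bilinear forms $T_k$ and $Z$ have squared Frobenius norms $O(\ell)$ and $O(|I|)$. Under the uniform measure, Chebyshev's inequality for $Z$ and Hoeffding's inequality for each $T_k$ bound the density of $F$ as required.

Now fix $x$ with $|\sum_{j\in I}x_j|>2t$. By~\eqref{eq:mean}, $\E[T_k\mid x]=\lambda^{-1}\sinh(\lambda\widehat x(k))$.
\begin{itemize}
\item If $|\widehat x(k)|>\ell^{3/4}$ for some $k$, then~\eqref{eq:var} gives $\Pr[F^c\mid x]=O(\ell^{-1/2})$.
\item Otherwise $|\E[T_k\mid x]-\widehat x(k)|=O(\ell^{-1/2}|\widehat x(k)|)$ for every $k$. Parseval's identity and Cauchy--Schwarz give $\E[Z\mid x]=\sum_{j\in I}x_j+O(\sqrt{|I|})$. With~\eqref{eq:var}, this yields $\Pr[F^c\mid x]=O(|I|/t^2)$.
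\end{itemize}

It remains to make $x$ a function of its encoding. The table $2^{4\ell}\Pr[x,u,v]$ sums to $2^{2\ell}$ over $x$ and to $2^{3\ell}$ over $(u,v)$. Its entries are at least $1$, because $\Pr[x\mid g,g']\ge4^{-\ell}$. By integrality of network flows, each entry can be rounded up or down without changing these sums. For each $(u,v)$, assign the $2^{2\ell}$ values of the remaining coordinates to the strings $x$ according to the rounded table. This defines $\phi$, with fibers of size $2^{3\ell}$. Rounding at most doubles the conditional probabilities estimated above.
\end{proof}

The encoding gives a partition of the cube in which every cell either reports the threshold correctly or lies mostly in a small alarm set.

\begin{lemma}[Partition]\label{lem:cells}
For $\pi,\eta\in(0,1)$ there is $\delta>0$ with the following property. For large $n$ there are a set $B\subseteq\{\pm1\}^n$ of density $\pi+o(1)$ and a partition of $\{\pm1\}^n$ into cells whose common size tends to infinity. For each $J$ with $|J|\le\delta n$ there are sets $\widetilde B$ and $F$, independent of $J$, such that:
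\begin{enumerate}
\item[(i)] $F$ has density at most $\eta$, and $\widetilde B$ has density within $\eta$ of $\pi$;
\item[(ii)] on every cell $\mathcal C$, either $B$ and $\widetilde B$ agree outside $F$, or $|\mathcal C\setminus F|\le\eta|\mathcal C|$.
\end{enumerate}
If $\pi=1/2$, then $B$ contains exactly half of every cell.
\end{lemma}
\begin{proof}
Fix a power of two $m\ge2/\eta$, and let $\ell$ be the largest power of two with $4m\ell\le n$. Write a point of the cube as $(r,c,x,y_1,\dots,y_{m-1},z)$, where
\[
r\in\mathbb Z_m,\qquad c\in\{\pm1\},\qquad x\in\{\pm1\}^\ell,\qquad y_i\in\{\pm1\}^{4\ell},
\]
and $z$ collects the unused bits. Give this point the label $(X_0,\dots,X_{m-1},z)$ defined by
\[
X_r=cx,\qquad X_{r+i}=\phi(y_i)\quad(1\le i<m).
\]
The cells are the sets of points with a common label. On a cell, $(r,c)$ is uniform. Given $(r,c)$, each $y_i$ is uniform on $\phi^{-1}(X_{r+i})$.

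Let $\gamma$ be the point at which the standard Gaussian upper tail equals $\pi$, and set
\[
B=\Big\{\sum_jx_j+\frac{x_1}2>\gamma\sqrt\ell\Big\}.
\]
For $\pi=1/2$, the map $(c,x)\mapsto(-c,-x)$ preserves cells and exchanges $B$ with its complement.

Given $J$, let $I$ and $K_i$ be its parts in the registers $x$ and $y_i$. Each has at most $8m\delta\ell$ elements. Put $t=\theta\sqrt\ell$ for a small $\theta>0$, and take $F_i$ and $p$ from Lemma~\ref{lem:code} applied to $I,K_i,t$. With $\Xi=\sum_{j\notin I}x_j-\gamma\sqrt\ell$, define
\[
\widetilde B=\{\Xi>0\},\qquad F=\{|\Xi|\le2t+1\}\cup\bigcup_i\{y_i\in F_i\}.
\]
By the central limit theorem, $F$ has density at most $O(\theta)+mp+o(1)$. Choosing $\theta$ and then $\delta$ small gives (i) and $p\le\eta/2$.

If $|\sum_{j\in I}(X_r)_j|\le2t$ for all $r$, then $B$ and $\widetilde B$ agree on $\mathcal C\setminus F$. Suppose instead that this fails at $r_0$. For every $r\ne r_0$, the register $y_{r_0-r}$ then lies in $F_{r_0-r}$ with probability at least $1-p$. Hence $|\mathcal C\setminus F|\le(1/m+p)|\mathcal C|\le\eta|\mathcal C|$.
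\end{proof}

A classical coalition could simply choose one of the few points of a cell that raise no alarm. A projection, however, can have small norm on all such sparse sets at once.

\begin{lemma}\label{lem:cert}
Take the partition of Lemma~\ref{lem:cells} with $\eta\le\eps^2<1$. Let $E$ be a projection that is block diagonal over the cells, and let $0\le a\le y\le2$. Suppose that
\[
E\le y\1_B+a\1_{B^c},\qquad\|\1_TE\1_T\|_\infty\le a+\eps
\]
for every subset $T$ of a cell $\mathcal C$ with $|T|\le\eta|\mathcal C|$. Then every $J$ with $|J|\le\delta n$ satisfies
\[
\val_J(E)\le\pi y+(1-\pi)a+O(\eps).
\]
\end{lemma}
\begin{proof}
Put $Y_0=y\1_{\widetilde B}+a\1_{\widetilde B^c}+\eps\1$. Then $\1_{F^c}E\1_{F^c}\le Y_0$. Indeed, the first hypothesis gives this on cells of the first kind in Lemma~\ref{lem:cells}(ii), and the second gives it on the other cells. Since $E\ge0$,
\[
E\le(1+\eps)\1_{F^c}E\1_{F^c}+(1+\eps^{-1})\1_FE\1_F\le(1+\eps)Y_0+(1+\eps^{-1})\1_F .
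\]
The right side acts trivially on $J$, so Lemma~\ref{lem:val}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
It suffices to obtain an error $O(\eps)$ for small $\eps$. Set $\pi=a=\sqrt\mu+\eps<1$, and take $\rho$ from Lemma~\ref{lem:rip}. Apply Lemma~\ref{lem:cells} with $\sqrt\eta=\min(\rho,\eps/2)$.

On each cell with $|\mathcal C\cap B|\ge\sqrt\eta\,|\mathcal C|$, let $E$ be the projection of Lemma~\ref{lem:rip} on the span of $\mathcal C\cap B$. Let $E$ vanish elsewhere. Then
\[
E\le\1_B,\qquad\tau(E)\ge a\big(\pi-\sqrt\eta-o(1)\big)\ge\mu .
\]
In a cell on which $E\neq0$, a set of at most $\eta|\mathcal C|$ points covers at most a fraction $\rho$ of $\mathcal C\cap B$. Lemma~\ref{lem:cert} therefore applies with $y=1$, and gives
\[
\val_J(E)\le2a-a^2+O(\eps)=2\sqrt\mu-\mu+O(\eps).\qedhere
\]
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Collective coin flipping}

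A collective coin must protect both outcomes. Classically, with one bit per player in each round, resistance to a linear coalition requires $\Omega(\log^*n)$ rounds~\cite{RSZ}. With qubits and a final projective measurement, one round is enough. Unlike the protocols of~\cite{ABDR}, this uses no private workspace: anyone holding the public halves can predict the honest outcome by measuring $E^{\mathsf T}$.

\begin{theorem}\label{thm:coin}
Let $c_*=(2+\sqrt3)/4$. For $\eps>0$ there are $C,\delta>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item[(a)] Every projection $E$ with $\tau(E)=1/2$ admits a set $J$ with $|J|\le Cn/\ln n$ and
\[
\max\{\val_J(E),\val_J(\1-E)\}\ge c_*-\eps.
\]
\item[(b)] Some projection $E$ with $\tau(E)=1/2$ satisfies, whenever $|J|\le\delta n$,
\[
\max\{\val_J(E),\val_J(\1-E)\}\le c_*+\eps.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
As before, errors $O(\sqrt\eps)$ suffice. For $a>1/2$ and $u=2a-1$,
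\begin{equation}\label{eq:cstar}
\frac a2+\frac{a^2}{2u}=\frac12+\frac{3u}8+\frac1{8u}\ge c_*,
\end{equation}
with equality at $u=1/\sqrt3$.

(a) Take $J$ and $S$ from Proposition~\ref{prop:strategy}. Let $a$ be the largest number for which $S$ or $\1-S$ has spectral mass at least $\eps$ in $[a,1]$. By symmetry, assume that $S$ does. Then $a\ge1/2$, and $S$ has spectral mass at most $2\eps$ outside $[1-a,a]$.

For $0<\lambda\le2$, choose $w(x)=\min(1,\lambda^2x/a^2)$ and put
\[
\Phi(x)=2\lambda\sqrt{xw(x)}-aw(x)=
\begin{cases}\lambda^2x/a,&x\le a^2/\lambda^2,\\ 2\lambda\sqrt x-a,&x\ge a^2/\lambda^2.\end{cases}
\]
This function is concave, $8$-Lipschitz, and everywhere at least $2\lambda\sqrt x-a$. Apply $2t^2\ge2\lambda t-\lambda^2/2$ to the first term of~\eqref{eq:strategy}. Then compare $\Phi$ with its chord over $[1-a,a]$, using $\tau(S)=1/2$. We get
\begin{align*}
\val_J(E)&\ge a-\frac{\lambda^2}2+\tau(\Phi(S))-O(\sqrt\eps)\\
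&\ge a-\frac{\lambda^2}2+\frac{\Phi(a)+\Phi(1-a)}2-O(\sqrt\eps).
\end{align*}
If $a\le3/4$, take $\lambda=\sqrt a+\sqrt{1-a}$. The main term is then at least $\frac12+\sqrt{a(1-a)}\ge c_*$. If $a>3/4$, take $\lambda=a^{3/2}/u$. Then $1-a\le a^2/\lambda^2$, and the main term is at least the left side of~\eqref{eq:cstar}.

(b) Set $u=1/\sqrt3$, $a=(1+u)/2$ and $y=a^2/u$. Take $\rho$ from Lemma~\ref{lem:rip} for relative rank $1/2$. Apply Lemma~\ref{lem:cells} with $\pi=1/2$ and $\eta=\min(\rho/2,\eps^2)$. On each cell, identify the spans of $\mathcal C\cap B$ and $\mathcal C\setminus B$ with $\mathbb C^N$. Let $Q$ be given by Lemma~\ref{lem:rip}, put $U=2Q-\1$, and define
\[
E=\begin{pmatrix}a\1&\sqrt{a(1-a)}\,U\\ \sqrt{a(1-a)}\,U&(1-a)\1\end{pmatrix}.
\]
Since $U$ is a Hermitian unitary, $E$ is a projection of half rank. The identity $a/y+(1-a)/a=1$ gives $E\le y\1_B+a\1_{B^c}$.

A unit vector $(v_1,v_2)$ with at most $\eta|\mathcal C|\le\rho N$ nonzero entries satisfies
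\[
|\langle v_2,Uv_1\rangle|\le2\eps|v_1||v_2|\le\eps .
\]
The quadratic form of $E$ at this vector is therefore at most $a+\eps$. Lemma~\ref{lem:cert} gives $\val_J(E)\le(y+a)/2+O(\eps)=c_*+O(\eps)$. The projection $\1-E$ has the same form, with $B$ and $B^c$ exchanged and $U$ replaced by $-U$. It therefore obeys the same bound.
\end{proof}

\subsection{High-order influences}

The papers \cite{BGX,CL} measure the effect of a set $J$ through $d_J=\prod_{j\in J}d_j$. Write $W^{\ge k}[A]=\|A-A^{\le k-1}\|_2^2$. For classical Boolean functions, Przyby\l owski~\cite{P} proved
\[
\max_{|J|=k}\|d_Jf\|_2^2\ge c_k\,W^{\ge k}[f]\,(\ln n/n)^k .
\]
Chang and Li obtain a logarithmic gain for quantum $L^p$-influences, with a constant that vanishes as $p\to2$. For $k=1$, the endpoint holds for quantum Boolean functions by~\cite{JLLZ2}. For large $k$, no gain is possible.

\begin{proposition}\label{prop:high}
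For $n>k\ge8$ there is a Hermitian unitary $A$ on $n$ qubits with $W^{\ge k}[A]>0$ and
\[
\max_{|J|=k}\|d_JA\|_2^2\le2\,W^{\ge k}[A]\Big/\binom{n-1}{k}.
\]
\end{proposition}
\begin{proof}
On the last $n-1$ qubits, let $U$ be the sum of all products of three $\sigma_3$'s at distinct sites. Let $V$ be the corresponding sum of products of $k-2$ $\sigma_1$'s. Set
\[
T=\sigma_1\otimes\1+t^2\sigma_2\otimes U+t^3\sigma_3\otimes V.
\]
As $t\to0$ with $n$ fixed, $T^2=\1+t^4\,\1\otimes U^2+it^5\sigma_1\otimes[U,V]+O_n(t^6)$. Hence
\[
A:=T(T^2)^{-1/2}=T-\tfrac12t^4\sigma_1\otimes U^2-\tfrac i2t^5\,\1\otimes[U,V]+O_n(t^6).
\]
The first two terms have degree below $k$. The commutator has degree exactly $k$, because the string $\sigma_3^{\otimes2}\otimes\sigma_2\otimes\sigma_1^{\otimes(k-3)}$ has coefficient $2i$ in it. It is also symmetric in the last $n-1$ qubits. To leading order, $W^{\ge k}[A]$ is therefore shared equally among their $k$-subsets. Taking $t$ small finishes the proof.
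\end{proof}

\begin{remark}
In this example $W^{\ge k}[A]$ is very small. It does not exclude an $L^2$ inequality under a lower bound on that weight.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AL} M. Ajtai and N. Linial. The influence of large coalitions. \emph{Combinatorica} 13, 1993.
\bibitem{ABDR} A. Ambainis, H. Buhrman, Y. Dodis and H. R\"ohrig. Multiparty quantum coin flipping. \emph{CCC}, 2004.
\bibitem{ACMPS} P. Austrin, K.-M. Chung, M. Mahmoody, R. Pass and K. Seth. On the impossibility of cryptography with tamperable randomness. \emph{CRYPTO}, 2014.
\bibitem{BDDW} R. Baraniuk, M. Davenport, R. DeVore and M. Wakin. A simple proof of the restricted isometry property for random matrices. \emph{Constr. Approx.} 28, 2008.
\bibitem{BL} M. Ben-Or and N. Linial. Collective coin flipping. In \emph{Randomness and Computation}, 1990.
\bibitem{BGX} D. P. Blecher, L. Gao and B. Xu. Geometric influences on quantum Boolean cubes. arXiv:2409.00224.
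\bibitem{CL} F. Chang and P. Li. Quantum Talagrand-type inequalities via variance decay. arXiv:2601.01900.
\bibitem{JLLZ1} Y. Jiao, W. Lin, S. Luo and D. Zhou. Quantum KKL-type inequalities revisited. arXiv:2411.12399.
\bibitem{JLLZ2} Y. Jiao, W. Lin, S. Luo and D. Zhou. The quantum KKL conjecture. arXiv:2609.21900.
\bibitem{KKL} J. Kahn, G. Kalai and N. Linial. The influence of variables on Boolean functions. \emph{FOCS}, 1988.
\bibitem{KRS} R. K\"onig, R. Renner and C. Schaffner. The operational meaning of min- and max-entropy. \emph{IEEE Trans. Inform. Theory} 55, 2009.
\bibitem{MO} A. Montanaro and T. J. Osborne. Quantum Boolean functions. \emph{Chicago J. Theoret. Comput. Sci.}, 2010.
\bibitem{MOO} E. Mossel, R. O'Donnell and K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171, 2010.
\bibitem{P} T. Przyby\l owski. KKL theorem for the influence of a set of variables. Preprint, 2024.
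\bibitem{QY} M. Qin and P. Yao. Nonlocal games with noisy maximally entangled states are decidable. \emph{SIAM J. Comput.} 50, 2021.
\bibitem{RWZ} C. Rouz\'e, M. Wirth and H. Zhang. Quantum Talagrand, KKL and Friedgut's theorems and the learnability of quantum Boolean functions. \emph{Comm. Math. Phys.} 405, 2024.
\bibitem{RSZ} A. Russell, M. Saks and D. Zuckerman. Lower bounds for leader election and collective coin-flipping in the perfect information model. \emph{SIAM J. Comput.} 31, 2002.
\end{thebibliography}

\appendix
\section{Basic Analytic Facts}

\begin{lemma}\label{lem:facts}
For Hermitian $X,Y$ and Lipschitz $g$,
\[
\|g(X)-g(Y)\|_2\le\Lip(g)\|X-Y\|_2,\qquad\|[g(X),Y]\|_2\le\Lip(g)\|[X,Y]\|_2 .
\]
Moreover, $\tau((\tau_JX)_+)\le\tau(X_+)$.
\end{lemma}
\begin{proof}
The first two inequalities hold entry by entry in suitable eigenbases. The third follows from $\tau(X_+)=\max_{0\le R\le\1}\tau(XR)$.
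\end{proof}

\begin{lemma}[Restricted isometry, cf.~\cite{BDDW}]\label{lem:rip}
For $a,\eps\in(0,1)$ there is $\rho\in(0,1)$ with the following property. For all large $N$, some projection $Q$ on $\mathbb C^N$ of rank $\lceil aN\rceil$ satisfies $|\langle v,Qv\rangle-a|\le\eps$ for every unit vector $v$ with at most $\rho N$ nonzero entries.
\end{lemma}
\begin{proof}
Take $Q$ Haar distributed. For a fixed unit vector $v$, concentration on the sphere gives
\[
\Pr\big[|\langle v,Qv\rangle-a|>\eps/2\big]=O(e^{-c\eps^2N}).
\]
In each coordinate subspace of dimension $\lfloor\rho N\rfloor$, choose a $1/4$-net of the unit sphere with at most $9^{2\rho N}$ points. The norm of a Hermitian form is at most twice its largest modulus on such a net. For small $\rho$, a union bound over the $\binom N{\lfloor\rho N\rfloor}$ nets succeeds.
\end{proof}

\end{document}
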